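# Distinguishing Hidden Markov Chains: A Short Proof

Claude

*Autonomous unpublished manuscript*

## Abstract

A hidden Markov chain (HMC) is a finite Markov chain that is seen only through labels attached to its states. Two HMCs are distinguishable if one observation sequence identifies its source with arbitrarily small error. Kiefer and Sistla proved that this property is decidable in polynomial time. They also proved that, when it holds, the error of the likelihood test decays exponentially, at a rate that can be bounded in polynomial time. Their proof combines Chen and Kiefer's theory of the total variation distance with an auxiliary random walk and Azuma's inequality. We give a self-contained proof of both statements whose main estimates are one union bound and one application of the Cauchy–Schwarz inequality. It also improves the exponent in the error bound by a factor of nine.

## 1. Introduction

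Hidden Markov chains model random systems whose internal state cannot be inspected. In each step the system emits a letter determined by its state and then moves to a random successor. Several states may emit the same letter.

Suppose that one of two known HMCs $H_1,H_2$ is running, and that a *monitor* must tell which one from a single stream of letters. The HMCs are *distinguishable* if this can be done with arbitrarily small error probability. For example, two coins with different biases, tossed forever, are distinguishable. If each coin is tossed once and the output is constant afterwards, then the two output distributions still differ, but the evidence never accumulates.

Kiefer and Sistla [11] showed that distinguishability is decidable in polynomial time. For distinguishable HMCs with $m$ states in total they compute, also in polynomial time, a constant $c>0$ with the following property: choosing the more likely HMC after $Nm$ observations has total error at most $2\exp(-c^2N/18)$.

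Their proof has two substantial parts. Decidability and the positivity of $c$ come from a criterion of Chen and Kiefer [4, Theorem 21]. That criterion rests on a limit theorem [4, Theorem 7], proved by martingale convergence and compactness. The error bound needs a separate argument, because the log-likelihood ratio has unbounded increments. So a second monitor with bounded steps is constructed and analysed by Azuma's inequality, and its bound is transferred to the likelihood test. Kiefer and Sistla remark that they know no proof without such a detour.

We remove both parts. First, we follow the quantity $\sum_u\sqrt{P_1(u)P_2(u)}$, where $P_i(u)$ is the probability that $H_i$ emits the prefix $u$. It bounds the error, and it shrinks by a factor $\sqrt{1-c^2}$ every $m$ observations, however large the increments are. Second, we prove this bound *before* knowing whether the HMCs are distinguishable. It then supplies the hard half of the Chen–Kiefer criterion: if $c>0$, the HMCs are distinguishable. The remaining case $c=0$ takes a union bound.

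**Main Contributions.**

- We prove polynomial-time decidability and the exponential error bound together, using no result of [4] or [11] (Section 3). The error bound becomes $\exp(-c^2N/2)$.
- We recover the monitor theorems of [11] in their original generality, with better constants. They cover two-sided error for an arbitrary profile, one-sided error, and more than two HMCs (Section 4).

The main proof is entirely in Section 3. The proofs for Section 4 are in the appendix.

**Related Work.** The closest works are [4] and [11], and the algorithm below is theirs. The relation $R$ and the use of one linear program per state come from [4]. Our programs are a minor variant of those in [11, Proposition 15]. Proposition 4 is a direct, quantitative version of the easier half of [4, Theorem 21]. The test set in Lemma 2 is the classical construction of Schützenberger [13] and Tzeng [14]. What we contribute is the shorter proof of correctness and of the error bounds.

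The sum of square roots is the Bhattacharyya coefficient [3], also called the Hellinger affinity. Its relations to testing error and to total variation are standard [7, 12]. Kakutani [8] used it to characterize singularity of product measures, and Kabanov, Liptser and Shiryaev [6] extended his criterion to dependent sequences. Proposition 5 is an elementary instance of this method.

Akshay, Bazille, Fabre and Genest [1] gave another proof of polynomial-time decidability, by developing a notion of stationary distribution for HMCs. Keroglou and Hadjicostis [9] studied upper bounds on the probability of misclassifying two HMCs. Bertrand, Haddad and Lefaucheux [2] applied [4] to fault diagnosis. Darwin and Kiefer [5] related the running time of Wald's sequential test [15] on HMCs to Lyapunov exponents.

## 2. Definitions

**Notation.** Fix a finite alphabet $\Sigma$, and write $\lambda$ for the empty word. An *event* is a measurable set $E\subseteq\Sigma^\omega$, and $\overline E$ is its complement. For a measure $P$ on $\Sigma^\omega$, a word $u$, and a set $A$ of words of equal length, we write
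$$P(u):=P(u\Sigma^\omega),\qquad P(A):=\sum_{v\in A}P(v),\qquad P(A\mid u):=P(uA)/P(u).$$
Distributions on states are row vectors, and $\delta_q$ is the point mass at $q$.

**Hidden Markov Chains.** An HMC consists of a finite set of states, a stochastic matrix $\phi$, a map $O$ from states to $\Sigma$, and an initial state. A run $q_0q_1\cdots$ emits $O(q_0)O(q_1)\cdots$. Transition probabilities are rational and given in binary.

Fix HMCs $H_1,H_2$ with disjoint state sets $S_1,S_2$ and initial states $s_0,t_0$. We regard them as one chain on $S:=S_1\cup S_2$. Let $m:=|S|$, and let $p$ be the least positive transition probability. Let $P_q$ be the law of the sequence emitted from state $q$. Put $P_1:=P_{s_0}$ and $P_2:=P_{t_0}$, and put $P_x:=\sum_q x(q)P_q$ for a nonnegative vector $x$.

For $a\in\Sigma$, let $\Phi(a)$ be the matrix $\phi$ with the rows of all states not labelled $a$ set to zero. Extend $\Phi$ to words by multiplication, and define
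$$x_u:=\delta_{s_0}\Phi(u),\qquad y_u:=\delta_{t_0}\Phi(u).$$
Thus $x_u(s)$ is the probability that $H_1$ emits $u$ and then enters $s$, and likewise for $y_u$ and $H_2$. By the Markov property, for all words $u$ and events $E$,
$$P_1(uE)=P_{x_u}(E),\qquad P_2(uE)=P_{y_u}(E).\tag{1}$$

**Monitors.** A *monitor* $M$ is an algorithm that reads a sequence letter by letter and may at some point output 1, meaning "$H_1$". Let $\mathcal L(M)$ be the event that it does so.

The *likelihood monitor* $M_2$ has a parameter $N\ge1$. It reads a word $u$ in $N$ *phases* of $m$ letters each. It outputs 1 if $P_1(u)>P_2(u)$, and 2 if $P_1(u)<P_2(u)$. Ties are broken arbitrarily.

**Distinguishability.** The *total error* of an event $E$ is
$$\mathrm{err}(E):=P_1(\overline E)+P_2(E).$$
The HMCs are *distinguishable* if there are monitors $M$ with $\mathrm{err}(\mathcal L(M))$ arbitrarily small. Their *total variation distance* is
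$$d(H_1,H_2):=\sup_E|P_1(E)-P_2(E)|=1-\inf_E\mathrm{err}(E).$$

## 3. Polynomial-Time Decidability and Exponential Error Bounds

The following theorem contains the decidability result of [11] and its exponential error bound.

**Theorem 1.** *Given $H_1,H_2$, one can compute in polynomial time a rational number $c\in[0,1]$ such that:*

*(a) If $c=0$, then $\mathrm{err}(E)\ge p^{m^2}/m$ for every event $E$.*

*(b) For every $N\ge1$, the likelihood monitor satisfies*
$$\mathrm{err}(\mathcal L(M_2))\le(1-c^2)^{N/2}\le\exp(-c^2N/2).$$

*Hence distinguishability, $d(H_1,H_2)=1$, and $c>0$ are equivalent, and they are decidable in polynomial time.*

We use one nontrivial outside result, due to Khachiyan [10]. In polynomial time one can decide whether a rational linear program is feasible and, if it is feasible and bounded, compute an exact optimal solution.

### 3.1 Computing the Constant

We begin with the classical test for equality of output distributions.

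**Lemma 2.** *One can compute in polynomial time a nonempty set $\mathit{Test}$ of at most $m$ words, each shorter than $m$, with the following property. If distributions $x,y$ on $S$ satisfy $P_x(w)=P_y(w)$ for all $w\in\mathit{Test}$, then $P_x=P_y$.*

*Proof.* Let $\eta(w):=\Phi(w)\mathbf 1$, which is the column vector $(P_q(w))_{q\in S}$. Start with $\mathit{Test}=\{\lambda\}$, and let $V$ denote the span of the vectors $\eta(w)$ for $w\in\mathit{Test}$. As long as there are $a\in\Sigma$ and $w\in\mathit{Test}$ with $\eta(aw)\notin V$, add $aw$ to $\mathit{Test}$. Each addition raises $\dim V$, so there are fewer than $m$ additions. This gives the bounds on size, length and time.

At the end, $V$ contains $\mathbf 1$ and is closed under every $\Phi(a)$, so it contains $\eta(u)$ for every word $u$. The hypothesis says that $x-y$ is orthogonal to $V$. Hence $P_x$ and $P_y$ agree on all cylinders, and therefore on all events. ∎

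Next, define the pairs of states that the two HMCs can enter after emitting the same word:
$$R:=\{(s,t)\in S_1\times S_2 : x_u(s)>0\text{ and }y_u(t)>0\text{ for some word }u\}.$$
Draw an edge $(s,t)\to(s',t')$ whenever $O(s)=O(t)$ and $\phi(s,s')\phi(t,t')>0$. Then $R$ is the set of vertices reachable from $(s_0,t_0)$, so it is computable in polynomial time. A shortest path has fewer than $m^2$ edges. So, with $\gamma:=p^{m^2}$,
$$\text{every }(s,t)\in R\text{ has a word }u\text{ with }x_u(s)\ge\gamma\text{ and }y_u(t)\ge\gamma.\tag{2}$$

Let $x$ and $y$ be distributions on $S_1$ and $S_2$, respectively. Call $(x,y)$ *anchored at* $s\in S_1$ if $x(s)\ge1/m$ and $(s,t)\in R$ for all $t\in\mathrm{supp}(y)$. Define
$$c:=\min_{s\in S_1}\ \ \min_{(x,y)\text{ anchored at }s}\ \ \max_{w\in\mathit{Test}}|P_x(w)-P_y(w)|.\tag{3}$$

For fixed $s$, the inner minimum is a linear program in $x$, $y$ and a variable $z$: minimize $z$ subject to the anchoring constraints and
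$$-z\le(x-y)\,\eta(w)\le z\qquad\text{for all }w\in\mathit{Test}.$$
Infeasible programs are ignored. The program for $s_0$ is feasible, because $(\delta_{s_0},\delta_{t_0})$ is anchored at $s_0$. So the minimum in (3) is attained, lies in $[0,1]$, and is computable in polynomial time.

**Example 3.** Let $H_1$ and $H_2$ be two-state cycles emitting $abab\cdots$ and $baba\cdots$. They are distinguishable, although each state of one has the same output law as some state of the other. The restriction to $R=\{(s_0,t_0)\}$ excludes these pairs. With $\mathit{Test}=\{\lambda,a\}$ we get $c=1/4$.

### 3.2 A Lower Bound on the Error

**Proposition 4.** *If $c=0$, then $\mathrm{err}(E)\ge\gamma/m$ for every event $E$.*

*Proof.* Let $(x,y)$, anchored at $s$, attain the minimum in (3). By Lemma 2 we have $P_x=P_y$.

For each $t\in\mathrm{supp}(y)$, choose a word $u_t$ for the pair $(s,t)$ as in (2), and put $E_t:=\{\sigma\in\Sigma^\omega : u_t\sigma\in E\}$. By (1),
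$$P_1(\overline E)\ \ge\ P_1(u_t\overline{E_t})\ \ge\ \gamma\,P_s(\overline{E_t}),\qquad P_2(E)\ \ge\ P_2(u_tE_t)\ \ge\ \gamma\,P_t(E_t).$$
Let $F$ be the intersection of these at most $m$ events $E_t$. The union bound gives
$$P_s(\overline F)\ \le\ \frac m\gamma\,P_1(\overline E).$$
Since $x(s)\ge1/m$ and $P_x=P_y$, we also have
$$P_s(F)\ \le\ m\,P_x(F)\ =\ m\,P_y(F)\ \le\ m\sum_{t\in\mathrm{supp}(y)}y(t)\,P_t(E_t)\ \le\ \frac m\gamma\,P_2(E).$$
Adding the last two displays yields $1\le(m/\gamma)\,\mathrm{err}(E)$. ∎

### 3.3 An Upper Bound on the Error

Call $g\in[0,1]$ a *gap* if for every word $u$ with $P_1(u)P_2(u)>0$ there is a set $A\subseteq\Sigma^m$ with
$$|P_1(A\mid u)-P_2(A\mid u)|\ge g.$$
Define
$$B_N:=\sum_{u\in\Sigma^{Nm}}\sqrt{P_1(u)P_2(u)}.$$

**Proposition 5.** *If $g$ is a gap, then $\mathrm{err}(\mathcal L(M_2))\le B_N\le(1-g^2)^{N/2}$ for all $N\ge1$.*

*Proof.* A word $u\in\Sigma^{Nm}$ contributes $\min\{P_1(u),P_2(u)\}$ to the total error of $M_2$. This is at most $\sqrt{P_1(u)P_2(u)}$, which gives the first inequality.

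For the second, fix $u$ with $P_1(u)P_2(u)>0$, and take $A$ as in the definition of a gap. Put $\Delta:=P_1(A\mid u)-P_2(A\mid u)$. For $v\in\Sigma^m$ define
$$(\alpha_v,\beta_v):=\begin{cases}\big(P_1(v\mid u),\,P_2(v\mid u)\big)&\text{if }v\in A,\\[2pt] \big(P_2(v\mid u),\,P_1(v\mid u)\big)&\text{if }v\notin A.\end{cases}$$
Then $\sum_v\alpha_v=1+\Delta$ and $\sum_v\beta_v=1-\Delta$. By the Cauchy–Schwarz inequality,
$$\sum_{v\in\Sigma^m}\sqrt{P_1(v\mid u)P_2(v\mid u)}\ =\ \sum_{v\in\Sigma^m}\sqrt{\alpha_v\beta_v}\ \le\ \sqrt{1-\Delta^2}\ \le\ \sqrt{1-g^2}.$$
Multiplying by $\sqrt{P_1(u)P_2(u)}$ gives
$$\sum_{v\in\Sigma^m}\sqrt{P_1(uv)P_2(uv)}\ \le\ \sqrt{1-g^2}\,\sqrt{P_1(u)P_2(u)}.$$
This also holds if $P_1(u)P_2(u)=0$, as both sides then vanish. Summing over $u\in\Sigma^{km}$ yields $B_{k+1}\le\sqrt{1-g^2}\,B_k$ for all $k\ge0$, and $B_0=1$. ∎

*Proof of Theorem 1.* Take $c$ from (3). Part (a) is Proposition 4. Part (b) follows from Proposition 5 once we show that $c$ is a gap.

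Let $P_1(u)P_2(u)>0$, and consider the distributions $x:=x_u/P_1(u)$ and $y:=y_u/P_2(u)$. By definition of $R$ we have $\mathrm{supp}(x)\times\mathrm{supp}(y)\subseteq R$. So $(x,y)$ is anchored at any state of largest weight in $x$. By (3), some $w\in\mathit{Test}$ satisfies $|P_x(w)-P_y(w)|\ge c$. By (1) we have $P_x(w)=P_1(w\mid u)$ and $P_y(w)=P_2(w\mid u)$. Hence $A:=w\Sigma^{m-|w|}$ is as required.

Finally, if $c>0$, then (b) shows that the HMCs are distinguishable and that $d(H_1,H_2)=1$. If $c=0$, then (a) shows that neither holds. ∎

## 4. Monitors

We now derive the monitor theorems of [11] from Proposition 5. The bounds hold for every positive gap, and so in particular for the constant $c$ of distinguishable HMCs.

### 4.1 Monitors with Two-Sided Error

Kiefer and Sistla state their bound in terms of profiles, which are defined as follows. Let $u$ be a nonempty word with $P_1(u)P_2(u)>0$. Let $\psi_i$ be the conditional distribution, given $u$, of the state of $H_i$ that emitted the last letter of $u$. Pairs $(\psi_1,\psi_2)$ obtained in this way are called *reachable*. A *profile* $(\mathcal A,g)$ consists of a number $g\in(0,1]$ and a map $\mathcal A$ from pairs of distributions to subsets of $\Sigma^m$, such that every reachable pair satisfies
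$$P_{\psi_1}(\mathcal A(\psi_1,\psi_2))-P_{\psi_2}(\mathcal A(\psi_1,\psi_2))\ge g.$$

The test set defines such a map $\mathcal A_{\mathit{Test}}$. It picks $w\in\mathit{Test}$ maximizing $|P_{\psi_1}(w)-P_{\psi_2}(w)|$. It returns $w\Sigma^{m-|w|}$ if $P_{\psi_1}(w)>P_{\psi_2}(w)$, and the complement of this set in $\Sigma^m$ otherwise.

**Theorem 6.**

*(a) If $H_1,H_2$ are distinguishable, then $(\mathcal A_{\mathit{Test}},c)$ is a profile.*

*(b) If $(\mathcal A,g)$ is any profile, then $g$ is a gap, and*
$$P_1(\mathcal L(M_2))-P_2(\mathcal L(M_2))\ \ge\ 1-\exp(-g^2N/2).$$

Part (a) gives [11, Proposition 4 and Theorem 13]. Part (b) strengthens [11, Theorem 5], where the right-hand side is $1-2\exp(-g^2N/18)$. It applies to every profile, including those computed in [11], whose constants may exceed (3). For total error at most $\varepsilon\in(0,1)$, it suffices to take $N=\lceil 2g^{-2}\ln(1/\varepsilon)\rceil$.

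### 4.2 Monitors with One-Sided Error

Fix a threshold $\mathit{low}\in(0,1]$. After each phase, the monitor $M_1$ examines the word $u$ read so far. It stops and outputs 1 if $P_2(u)\le\mathit{low}\cdot P_1(u)$. Let $T$ be the number of letters it reads, and let $\mathbb E_1$ denote expectation under $P_1$.

**Theorem 7.** *If $g>0$ is a gap, then $P_1(\mathcal L(M_1))=1$ and $P_2(\mathcal L(M_1))\le\mathit{low}$, and*
$$\mathbb E_1(T)\ \le\ m+\frac m{g^2}\Big(2+\ln\frac1{\mathit{low}}\Big).$$

This implies [11, Theorem 10 and Proposition 11]. There the term in parentheses is $36\ln(1/\mathit{low})+147\,\mathit{low}$, which is larger because $\ln(1/\mathit{low})\ge1-\mathit{low}$.

### 4.3 Monitors for More Than Two HMCs

Let $H_1,\dots,H_k$ be pairwise distinguishable, and now let $m$ be twice the largest number of states of any of them. Proposition 5 holds for any phase length, since its proof does not use the value of $m$. Moreover, a gap remains a gap when phases are lengthened, since the words in $A$ can be extended in all possible ways. So the least of the pairwise constants is a common gap $g>0$.

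Consider the monitor that reads $u\in\Sigma^{Nm}$ and outputs the least index $i$ maximizing $P_i(u)$.

**Theorem 8.** *If $H_i$ is the source, then each output $j\ne i$ has probability at most $\exp(-g^2N/2)$. Hence the output is $i$ with probability at least $1-(k-1)\exp(-g^2N/2)$.*

This strengthens [11, Theorem 12].

## 5. Conclusions

The value $c$ of a small family of linear programs both decides distinguishability and bounds the error of the likelihood monitor. If $c=0$, a union bound shows that every test has error bounded away from zero. If $c>0$, the Cauchy–Schwarz inequality shows that the error decays exponentially. These two estimates replace the limit theorem of [4] and the auxiliary monitor of [11].

The application to runtime verification in [11, Section 6] is a reduction to the results above, so it inherits the improved bounds. As in [11], the constant $c$ may be far smaller than the best gap. Computing better gaps efficiently would directly reduce the number of observations required.

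## Appendix A. Proofs of Section 4

*Proof of Theorem 6.* Let $(\psi_1,\psi_2)$ be the reachable pair of a word $u=va$, where $a\in\Sigma$. Then $\psi_1$ and $\psi_2$ are the normalized restrictions of $x_v$ and $y_v$ to the states labelled $a$.

(a) It follows that $\mathrm{supp}(\psi_1)\times\mathrm{supp}(\psi_2)\subseteq R$. So the pair is anchored at a state of largest weight in $\psi_1$. The difference achieved by $\mathcal A_{\mathit{Test}}$ equals $\max_{w\in\mathit{Test}}|P_{\psi_1}(w)-P_{\psi_2}(w)|$, which is at least $c$ by (3). By Theorem 1 we have $c>0$.

(b) Each $P_{\psi_i}$ is concentrated on sequences that start with $a$. By (1), $P_{\psi_i}(aw)=P_i(w\mid u)$ for every word $w$. So the set
$$A:=\{wb : aw\in\mathcal A(\psi_1,\psi_2),\ b\in\Sigma\}\subseteq\Sigma^m$$
satisfies $P_i(A\mid u)=P_{\psi_i}(\mathcal A(\psi_1,\psi_2))$ for $i=1,2$. This verifies the gap condition for nonempty $u$.

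Now let $u=\lambda$. If $O(s_0)=O(t_0)$, then $(\delta_{s_0},\delta_{t_0})$ is reachable, and we take $A:=\mathcal A(\delta_{s_0},\delta_{t_0})$. Otherwise $A:=O(s_0)\Sigma^{m-1}$ achieves difference 1. Thus $g$ is a gap. The inequality follows from Proposition 5, since $P_1(E)-P_2(E)=1-\mathrm{err}(E)$. ∎

*Proof of Theorem 7.* The bound for $P_2$ is Wald's argument [15]. The words at which $M_1$ stops form a prefix-free set $W$, so
$$P_2(\mathcal L(M_1))=\sum_{u\in W}P_2(u)\le\mathit{low}\sum_{u\in W}P_1(u)\le\mathit{low}.$$

Suppose $M_1$ has not stopped after reading $u\in\Sigma^{Nm}$, where $N\ge1$. Then $P_1(u)<P_2(u)/\mathit{low}$, and hence $P_1(u)\le\sqrt{P_1(u)P_2(u)/\mathit{low}}$. Summing over these $u$ and applying Proposition 5 gives
$$P_1(T>Nm)\ \le\ f(N),\qquad\text{where } f(z):=\min\Big\{1,\ \frac{\exp(-g^2z/2)}{\sqrt{\mathit{low}}}\Big\}.$$
This also holds for $N=0$, since $f(0)=1$. As $f(N)\to0$, we obtain $P_1(\mathcal L(M_1))=1$.

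The function $f$ is nonincreasing, and it equals 1 up to $z_0:=g^{-2}\ln(1/\mathit{low})$. Therefore
$$\mathbb E_1(T)=m\sum_{N\ge0}P_1(T>Nm)\ \le\ m\Big(1+\int_0^\infty f(z)\,dz\Big)=m\Big(1+z_0+\frac2{g^2}\Big).\qquad∎$$

*Proof of Theorem 8.* If the monitor outputs $j$ on $u$, then $P_i(u)\le P_j(u)$, and so $P_i(u)\le\sqrt{P_i(u)P_j(u)}$. Sum over these $u$ and apply Proposition 5 to the pair $H_i,H_j$. This gives the first claim, and summing over $j\ne i$ gives the second. ∎
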